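\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Rp{\mathbb{R}_{\geq 0}}
\newcommand\IR{\mathbf{I}\mathbb{R}}
\newcommand\Ball{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cV{\mathcal{V}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\lin{\multimap}
\newcommand\ana{\Rightarrow}
\newcommand\with{\mathbin{\&}}
\newcommand\oc{\mathord{!}}
\newcommand\rk{\mathbin{\triangleright}}
\newcommand\cl[1]{\overline{#1}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\conf[2]{\langle #1\mid #2\rangle}
\newcommand\Id{\mathrm{Id}}
\newcommand\Tame{\mathbf{Tame}}
\newcommand\Val{\mathrm{Val}}
\newcommand\St{\mathrm{St}}
\newcommand\kw[1]{\mathsf{#1}}
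\newcommand\Unit{\mathsf{unit}}
\newcommand\Bool{\mathsf{bool}}

\title{Full abstraction for continuous probability in ordered cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Probabilistic coherence spaces are a model of classical linear logic
  which is fully abstract for discrete probabilistic programming.
  Cones extend this model to continuous distributions, but neither
  classical duality nor full abstraction came with the extension. We
  recover both for exact real arithmetic. We allow the order of a cone
  to be larger than its algebraic order, and we keep power series as
  non-linear maps. The ordered cones which are reflexive and have an
  approximation property form a model of classical linear logic with
  recursive types and with an explicit tensor product and exponential.
  This model contains probabilistic coherence spaces and the
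  probabilistic powerdomain of the interval domain, and it needs no
  measurability structure. We prove that it is adequate and
  equationally fully abstract, at all types, for call-by-push-value
  with recursive types, exact reals and continuous sampling, without
  statistical testers or parallel evaluation of computations. Last we
  show that the usual Scott-continuous semantics of the same language
  is not equationally fully abstract.
\end{abstract}

\section{Introduction}

Probabilistic coherence spaces (PCSs), proposed by
Girard~\cite{Girard} and developed by Danos and Ehrhard~\cite{DE},
interpret probabilistic programs as power series with non-negative
coefficients. They model classical linear logic (LL) and recursive
types, and they are \emph{fully abstract}: two programs have the same
denotation exactly when they terminate with the same probability in
every context. Ehrhard, Pagani and Tasson proved this for
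probabilistic PCF~\cite{EPTfa}, and Ehrhard and Tasson for
call-by-push-value~\cite{ET}. All the data types of these languages
are discrete.

To accommodate real numbers, Ehrhard, Pagani and Tasson replaced PCSs
with Selinger's normed cones~\cite{Selinger}, equipped with a
measurability structure~\cite{EPTcones}. Ehrhard then showed that
cones model intuitionistic LL and that PCSs are dense among
them~\cite{Ehrhard}. His tensor product and exponential come from the
adjoint functor theorem, and he asks for concrete descriptions of
them. He does not expect the category to be $*$-autonomous. He also
suggests that density could carry full abstraction over to continuous
data types. The later theory of integrable cones~\cite{EG} supports
call-by-value sampling. Still, Crubill\'e reports in~\cite{Crubille}
that a continuous counterpart of the full abstraction theorems, the
long-term aim of this line of work, remains an open problem.

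We prove such a counterpart, in a $*$-autonomous category of cones
where all connectives are explicit. Our real numbers are those of
exact real arithmetic, as in Real PCF~\cite{Escardo} and in the
statistical language of Goubault-Larrecq, Jia and
Th\'eron~\cite{GJT}. A real value is a compact interval, a smaller
interval carries more information, and sampling returns one-point
intervals.

The construction starts from a change of order. The cones
of~\cite{Ehrhard} are ordered algebraically: $x\leq y$ when $y=x+z$
for some $z$. In this order no nonzero finitely supported measure lies
below Lebesgue measure, so Scott continuity cannot link discrete and
continuous distributions. On intervals there is a larger order, which
also allows mass to move to smaller intervals. There Lebesgue measure
on $[0,1]$ is the least upper bound (lub) of the uniform distributions
on the dyadic intervals of length $2^{-k}$~\cite{Edalat}. We let cones
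carry such an order, and we show that this approximation by finite
objects propagates to all types, in a form analogous to Grothendieck's
approximation property~\cite{Grothendieck}. This one property yields
both the involutive duality and full abstraction.

\paragraph*{Contents.}
Sections~\ref{sec:cones} and~\ref{sec:density} introduce ordered cones
and the approximation property. The main results are the following.
\begin{itemize}
\item Reflexive cones with the approximation property form a model of
  classical LL which extends the PCS model. The tensor product is the
  dual of the cone of bilinear forms, and the exponential is the dual
  of the cone of analytic functions (Theorem~\ref{th:LL}).
\item The model contains the probabilistic powerdomains of the
  interval domain and of all countably based bounded complete domains.
  Linear maps out of these commute with integrals automatically
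  (Section~\ref{sec:data}).
\item The model is adequate and fully abstract for call-by-push-value
  with arbitrary recursive types and arbitrary continuous Markov
  kernels as primitives (Theorems~\ref{th:adequacy} and~\ref{th:FA}).
  Over the reals, two inequivalent programs are always separated by a
  context whose only ingredients, besides the pure constructs, are a
  fair coin, divergence, dyadic intervals and comparisons with dyadic
  numbers.
\item Full abstraction fails if power series are replaced by all
  Scott-continuous maps (Theorem~\ref{th:scott}).
\end{itemize}
The scope of these results is as follows. Primitives are continuous,
so comparison diverges on equal arguments and there is no equality
test on reals. Contexts may use proper intervals as values, as they
can in Real PCF. Scores are bounded by $1$. Full abstraction is
equational, as it is for PCSs. We prove nothing about full abstraction
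of the measurable or integrable cones of~\cite{EPTcones,Ehrhard,EG}.

\paragraph*{Related work.}
Cones with a non-algebraic order are standard in domain
theory~\cite{KP}, where the non-linear maps are all the
Scott-continuous ones~\cite{JP,GJT}. In that setting Goubault-Larrecq
obtains full abstraction for a language with discrete probabilistic
and demonic choice, after adding statistical termination testers and a
parallel conditional~\cite{GL}. Approximation through finite posets is
also central to the recent solution of the Jung--Tix problem by Chen,
Kou and Lyu~\cite{CKL}. Ehrhard has equipped PCSs with an additional
extensional structure for another purpose~\cite{EhrhardExt}.
Quasi-Borel predomains~\cite{VKS} are adequate for continuous sampling
with recursive types. Barthe et al.~\cite{BCDG} compare contextual
equivalence with bisimilarity under continuity assumptions.

Models of continuous probability with an involutive duality have been
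given by Slavnov~\cite{Slavnov}, Geoffroy~\cite{Geoffroy}, and Azevedo
de Amorim, Witzman and Kozen~\cite{AWK}. We know of no published full
abstraction theorem for any of them. Our analytic maps are an
order-theoretic version of those of~\cite{EG}. Reading the
coefficients of a power series by testing it on random mixtures is the
key idea of~\cite{EPTfa}, and it appears here as
Lemma~\ref{lem:continuation}. The proofs in~\cite{EPTfa,ET} then build
a test for each point of a web. Our cones have no web, and the
approximation property takes its place. Adequacy follows Pitts'
method~\cite{Pitts}, as in~\cite{ET}.

Four proofs of a standard nature are given in the Appendix.

\section{The category of ordered cones}\label{sec:cones}

A \emph{chain} is an increasing sequence, assumed bounded whenever
there is a norm. A map is \emph{continuous} if it is monotone and
preserves lubs of chains. Separate and joint continuity are
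equivalent. A \emph{cpo} is a poset in which all chains have lubs.

An \emph{ordered cone}, from now on simply a \emph{cone}, is a set $P$
of bounded functions from some set $S_P$ to $\Rp$ which contains $0$
and is closed under addition, multiplication by non-negative scalars,
and pointwise lubs of chains. Here the order $\sqsubseteq$ is
pointwise and the norm is the supremum norm. We do not require $y-x$
to belong to $P$ when $x\sqsubseteq y$. The unit ball is $\Ball P$. A
countable sum exists in $P$ as soon as its finite partial sums are
bounded. We write $1$ for the cone $\Rp$ and $\top$ for $\{0\}$. The
cone $P\with Q$ consists of all pairs, seen as functions on the
disjoint union of $S_P$ and $S_Q$.

\subsection{Linear maps}
A map $f:P\to Q$ is \emph{linear} if it is additive, homogeneous,
continuous and bounded on $\Ball P$. Seen as functions on
$\Ball P\times S_Q$, the linear maps form a cone $P\lin Q$. A
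\emph{morphism} is an element of $\Ball(P\lin Q)$, so an isomorphism
preserves both norm and order. A map is \emph{multilinear} if it is
linear in each argument and bounded on the product of the unit balls.
Since all operations are pointwise, $P\lin(Q\lin R)$ and
$Q\lin(P\lin R)$ are both isomorphic to the cone of bilinear maps, and
composition is bilinear.

The elements of $P'=P\lin 1$ are the \emph{tests} of $P$. Evaluation
at a point of $S_P$ is a test of norm at most $1$. Hence the canonical
morphism $\eta:P\to P''$ preserves the norm and reflects the order. We
say that $P$ is \emph{reflexive} if $\eta$ is onto, and then $\eta$ is
an isomorphism. The dual of a reflexive cone is reflexive, because
$(\eta_P)'\circ\eta_{P'}=\Id$.

If $D$ is a cpo, the bounded continuous maps $D\to Q$ form a cone
$[D\to Q]$ of functions on $D\times S_Q$.

\subsection{Analytic maps}
A bounded map $f:\Ball P\to Q$ is \emph{analytic} if
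$f(x)=\sum_{n\geq 0}f_n(x^n)$, where each $f_n:P^n\to Q$ is symmetric
and $n$-linear, and $x^n$ stands for $n$ copies of $x$. Let
$x_1,\dots,x_n\in\Ball P$ and let $\lambda_i\geq 0$ satisfy
$\sum_i\lambda_i\leq 1$. In multi-index notation,
\begin{equation}\label{eq:polar}
  f\Big(\sum_{i=1}^n\lambda_ix_i\Big)
  =\sum_{m\in\mathbb N^n}\frac{|m|!}{m!}\,\lambda^m\,
  f_{|m|}(x_1^{m_1},\dots,x_n^{m_n})\,.
\end{equation}
The coefficient of $\lambda_1\cdots\lambda_n$ is
$n!\,f_n(x_1,\dots,x_n)$, so $f$ determines its \emph{coefficients}
$f_n$. Taking $\lambda_i=1/n$ gives $\|f_n\|\leq c_n\|f\|$, where
$c_n=n^n/n!$ and $\|f\|=\sup_{x\in\Ball P}\|f(x)\|$.

We identify $f$ with the family of all the numbers $f(x)(s)$ and
$c_n^{-1}f_n(x_1,\dots,x_n)(s)$, for $x,x_i\in\Ball P$ and $s\in S_Q$.
By monotone convergence of series, this makes the analytic maps a cone
$P\ana Q$. Its norm is $\|f\|$, and its order and lubs are computed
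\emph{coefficientwise}.

\begin{lemma}\label{lem:analytic}
  \begin{enumerate}
  \item Analytic maps are continuous. Multilinear maps are analytic on
    the $\with$-product of their domains.
  \item Cones and analytic maps of norm at most $1$ form a cartesian
    closed category, with product $\with$ and internal hom $\ana$.
    Composition is continuous.
  \item Exchanging arguments is an isomorphism
    $P\ana(Q\lin R)\cong Q\lin(P\ana R)$.
  \item The least fixed point operator $Y(f)=\sup_kf^k(0)$ belongs to
    $\Ball((P\ana P)\ana P)$.
  \end{enumerate}
\end{lemma}

\section{Density}\label{sec:density}

The \emph{closure} $\cl Z$ of a set $Z\subseteq P$ consists of all
$x\in P$ such that any two tests which agree on $Z$ agree at $x$. We
say that $Z$ is \emph{dense} if $\cl Z=P$. This is a closure operator.
The set $\cl Z$ contains $0$ and is closed under sums, scalar
multiples and lubs of chains. It is also closed under differences: if
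$x+y$ and $y$ belong to $\cl Z$, so does $x$. When $P$ is reflexive, a
set of tests is dense in $P'$ exactly when it separates the points of
$P$. We use the next lemma constantly.

\begin{lemma}\label{lem:closure}
  Let $f,g:P_1\times\dots\times P_n\to Q$ be multilinear and let
  $Z_i\subseteq P_i$. Then
  $f(\prod_i\cl{Z_i})\subseteq\cl{f(\prod_iZ_i)}$. If $f$ and $g$
  agree on $\prod_iZ_i$, they agree on $\prod_i\cl{Z_i}$.
\end{lemma}
\begin{proof}
  For the second claim, compose with a test of $Q$ and replace $Z_i$
  with $\cl{Z_i}$ one argument at a time. For the first, apply the
  second to $t\circ f$ and $u\circ f$, where $t,u$ are tests which
  agree on $f(\prod_iZ_i)$.
\end{proof}

\begin{lemma}\label{lem:continuation}
  Let $Z\subseteq\Ball P$ contain $0$ and be closed under
  $(x,y)\mapsto\frac12x+\frac12y$. Two analytic maps
  $f,g\in P\ana 1$ which agree on $Z$ agree on $\cl Z\cap\Ball P$.
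\end{lemma}
\begin{proof}
  Let $x_1,\dots,x_n\in Z$. The point $\sum_i\lambda_ix_i$ is in $Z$
  whenever the $\lambda_i\geq0$ are dyadic with sum at most $1$. The
  series~\eqref{eq:polar} for $f$ and for $g$ converge absolutely on
  $(-1/n,1/n)^n$. They agree on a dense subset of $(0,1/n)^n$, so they
  have the same coefficients. Thus $f_n=g_n$ on $Z^n$, and therefore
  on $(\cl Z)^n$ by Lemma~\ref{lem:closure}. Sum over $n$.
\end{proof}

For $t\in P'$ and $y\in Q$, the \emph{rank one} map
$t\rk y\in P\lin Q$ is $x\mapsto t(x)\,y$. We say that $P$ is
\emph{approximable} if $\Id_P$ belongs to the closure of the set of
rank one maps in $P\lin P$. The cones $1$ and $\top$ are approximable.
A \emph{monomial} on $P$ is an analytic map
$x\mapsto t_1(x)\cdots t_n(x)$, with $n\geq0$ and $t_i\in P'$.

\begin{lemma}\label{lem:approx}
  Let $P$ and $Q$ be approximable. Then rank one maps are dense in
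  $P\lin Q$ and monomials are dense in $P\ana 1$. The cones
  $P\with Q$, $P\lin Q$ and $P\ana1$ are approximable.
\end{lemma}
\begin{proof}
  Each claim is an application of Lemma~\ref{lem:closure}. For
  $f\in P\lin Q$, the linear map $g\mapsto f\circ g$ sends $t\rk a$ to
  $t\rk f(a)$ and $\Id_P$ to $f$. So rank one maps are dense in
  $P\lin Q$.

  The linear map $g\mapsto((x,y)\mapsto(g(x),0))$ preserves rank one
  maps, and so does its analogue for $Q$. The identity of $P\with Q$
  is the sum of the images of $\Id_P$ and $\Id_Q$. So $P\with Q$ is
  approximable.

  The bilinear map $(g,h)\mapsto(f\mapsto h\circ f\circ g)$ sends
  $(\Id_P,\Id_Q)$ to $\Id_{P\lin Q}$. It sends $(t\rk a,u\rk b)$ to
  the rank one map $f\mapsto u(f(a))\,(t\rk b)$. So $P\lin Q$ is
  approximable.

  For $g_1,\dots,g_n\in P\lin P$ and $f\in P\ana1$, put
  \[
    \Theta_n(g_1,\dots,g_n)(f)=\big(x\mapsto f_n(g_1x,\dots,g_nx)\big)
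    \in P\ana 1\,.
  \]
  The only nonzero coefficient of this map is the symmetrization of
  $f_n(g_1-,\dots,g_n-)$, and its norm is at most
  $c_n\|f\|\prod_i\|g_i\|$. So it is multilinear in
  $(g_1,\dots,g_n,f)$. If $g_i=t_i\rk a_i$, then
  $\Theta_n(g_1,\dots,g_n)$ is the rank one map
  $f\mapsto f_n(a_1,\dots,a_n)\,t_1\cdots t_n$. Hence the closure of
  the maps of this shape contains each $\Theta_n(\Id,\dots,\Id)$. It
  then contains their sum, which is $\Id_{P\ana1}$. So $P\ana1$ is
  approximable. Evaluating at $f$ shows that $f$ is in the closure of
  the monomials.
\end{proof}

\begin{example}
  Measure theory on the ordinary real line does not have this
  property. Let $P$ be the cone of bounded Borel functions
  $\mathbb R\to\Rp$, so that $P\lin P$ is the cone of bounded kernels.
  The test $k\mapsto\int_0^1k(r,\{r\})\,dr$ takes the value $1$ at the
  identity. It vanishes on rank one maps, since a finite measure has
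  countably many atoms. So $P$ is not approximable.
\end{example}

\section{The tensor product and the exponential}

We call a cone \emph{tame} if it is approximable and reflexive. Tame
cones and morphisms form the category $\Tame$.

\begin{lemma}\label{lem:reflexive}
  If $P$ is approximable and $\eta:P\to P''$ has a linear left inverse
  $\rho$, then $P$ is tame.
\end{lemma}
\begin{proof}
  Let $\xi\in P''$. The linear map $g\mapsto(t\mapsto\xi(t\circ g))$
  from $P\lin P$ to $P''$ sends $\Id$ to $\xi$ and $u\rk a$ to
  $\eta(\xi(u)\,a)$. So $\eta(P)$ is dense in $P''$. The maps
  $\eta\circ\rho$ and $\Id$ agree on $\eta(P)$, hence everywhere.
\end{proof}

We treat four constructions together. Let $G(R)$ be one of
\[
  P\lin(Q\lin R)\,,\qquad P\ana R\,,\qquad
  (P\lin R)\with(Q\lin R)\,,\qquad [D\to R]\,.
\]
In each case $G(R)$ is a cone of $R$-valued functions on a set which
does not depend on $R$. In the third case this set is the disjoint
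union of $P$ and $Q$. Post-composition with linear maps is a bilinear
operation. Exchanging arguments gives
$G(R_1\lin R_2)\cong R_1\lin G(R_2)$, by Lemma~\ref{lem:analytic} in
the second case and because operations are pointwise in the others. In
particular the identity of $G(1)$ corresponds to the \emph{evaluation}
$e\in\Ball G(G(1)')$, given by $e(x)(f)=f(x)$.

\begin{theorem}\label{th:universal}
  Assume that $G(1)$ is approximable. Then $G(1)$ and $G(1)'$ are
  tame. For every reflexive $R$, the map $l\mapsto l\circ e$ is an
  isomorphism $(G(1)'\lin R)\cong G(R)$. The range of $e$ is dense in
  $G(1)'$.
\end{theorem}
\begin{proof}
  The linear map $\xi\mapsto\xi\circ e$ from $G(1)''$ to $G(1)$ is a
  left inverse of $\eta$, so $G(1)$ is tame by
  Lemma~\ref{lem:reflexive}. Its dual is reflexive, and approximable
  by Lemma~\ref{lem:approx}. Using $R\cong R'\lin 1$ we get
  \[
    G(1)'\lin R\;\cong\;R'\lin G(1)''\;\cong\;R'\lin G(1)
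    \;\cong\;G(R'')\;\cong\;G(R)\,.
  \]
  These isomorphisms send $l$ successively to $u\mapsto u\circ l$, to
  $u\mapsto u\circ l\circ e$, to $\eta\circ l\circ e$ and to
  $l\circ e$. Density is injectivity in the case $R=1$.
\end{proof}

For tame $P$ and $Q$ we define
\[
  P\otimes Q=(P\lin Q')'\,,\qquad \oc P=(P\ana1)'\,,\qquad
  P\oplus Q=(P'\with Q')'\,.
\]
The corresponding evaluations are written $x\otimes y$, $x^{\oc}$ and
$\iota_1x,\iota_2y$. By Lemma~\ref{lem:approx} and
Theorem~\ref{th:universal} these three cones are tame, and for tame
$R$ we have natural isomorphisms
\begin{equation}\label{eq:universal}
  \begin{gathered}
    P\otimes Q\lin R\;\cong\;P\lin(Q\lin R)\,,\qquad
    \oc P\lin R\;\cong\;P\ana R\,,\\
    P\oplus Q\lin R\;\cong\;(P\lin R)\with(Q\lin R)\,.
  \end{gathered}
\end{equation}
We write $\kw{der}:\oc P\to P$ for the morphism such that
$\kw{der}(x^{\oc})=x$.

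\begin{theorem}\label{th:LL}
  The category $\Tame$ is $*$-autonomous, with dualizing object $1$,
  and has finite products and coproducts. Tame cones and analytic maps
  of norm at most $1$ form a cartesian closed category. The inclusion
  of $\Tame$ in that category has $\oc$ as a strong symmetric monoidal
  left adjoint. Thus $\Tame$ is a model of classical LL. The functors
  $\lin$, $\otimes$, $\with$, $\oplus$ and $\oc$ are continuous on
  morphisms.
\end{theorem}
\begin{proof}
  The cones $P\lin Q\cong P\lin(Q'\lin1)$ and
  $P\with Q\cong(P'\lin1)\with(Q'\lin1)$ are tame by
  Theorem~\ref{th:universal}. Hence so is $P\ana Q\cong\oc P\lin Q$,
  and cartesian closure follows from Lemma~\ref{lem:analytic}.

  The first isomorphism of~\eqref{eq:universal} is an isomorphism of
  cones, so it can be iterated. Therefore the morphisms out of any
  bracketing of $P_1\otimes\dots\otimes P_n$ correspond to the
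  $n$-linear maps of norm at most $1$. This provides the
  associativity, symmetry and unit isomorphisms, and their coherence
  diagrams commute because they do on pure tensors. So $\Tame$ is
  symmetric monoidal closed. It is $*$-autonomous because $\eta$ is
  invertible.

  The second isomorphism of~\eqref{eq:universal} is the stated
  adjunction. Morphisms $\oc P\otimes\oc Q\to R$ correspond to
  elements of $\Ball(P\ana(Q\ana R))$, hence by currying to morphisms
  $\oc(P\with Q)\to R$. By Yoneda's lemma
  $\oc P\otimes\oc Q\cong\oc(P\with Q)$, with
  $x^{\oc}\otimes y^{\oc}\mapsto(x,y)^{\oc}$. Likewise
  $1\cong\oc\top$. The coherence diagrams commute on tensors of
  elements $x^{\oc}$, and these are dense. Such an adjunction is a
  model of LL~\cite{Benton,Mellies}.

  Finally, all five functors are built from pairing and from
  composition of linear or analytic maps, which are continuous
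  operations.
\end{proof}

\begin{example}
  Let $X$ be a PCS. The cone $\cl{\mathsf P}X$ generated by
  $\mathsf PX$ is a cone of functions on $\mathsf P(X^\perp)$, and its
  order is the algebraic one. The identity is the lub of the
  restrictions to finite subsets of the web, so $\cl{\mathsf P}X$ is
  approximable. For the same reason multilinear maps between such
  cones are given by non-negative matrices, and analytic maps by power
  series with non-negative coefficients. By the definitions
  of~\cite{DE}, this says that
  $\cl{\mathsf P}X\lin\cl{\mathsf P}Y\cong\cl{\mathsf P}(X\lin Y)$ and
  $\cl{\mathsf P}X\ana1\cong\cl{\mathsf P}((\oc X)^\perp)$. So PCSs
  form a full subcategory of $\Tame$, and the inclusion preserves
  duality, $\otimes$ and $\oc$.
\end{example}

\paragraph{Recursive types.}
Arbitrary systems of type equations can be solved in $\Tame$.

\begin{lemma}\label{lem:recursive}
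  Let $I$ be a set and let
  $H:(\Tame^I)^{\mathsf{op}}\times\Tame^I\to\Tame^I$ be a functor
  which is continuous on morphisms. There is an object
  $X\cong H(X,X)$ such that, leaving this isomorphism implicit, the
  endomorphisms $\pi_0=0$ and $\pi_{k+1}=H(\pi_k,\pi_k)$ form a chain
  with lub $\Id_X$.
\end{lemma}

\section{Continuous data types}\label{sec:data}

For a cpo $D$, put $\cL D=[D\to1]$ and $\cV D=(\cL D)'$. We write
$\delta_a\in\cV D$ for evaluation at $a$. We call $D$ a \emph{data
  domain} if $\cL D$ is approximable. By Theorem~\ref{th:universal},
$\cL D$ and $\cV D$ are then tame, and
\begin{equation}\label{eq:free}
  \cV D\lin R\;\cong\;[D\to R]\qquad\text{for all tame }R\,.
\end{equation}

\begin{lemma}\label{lem:data}
  Let $D$ be a cpo and let $D_\bot$ be $D$ with a new least element.
  Assume that there is a chain of continuous maps $d_k:D\to D_\bot$
  with finite ranges such that $\sup_kd_k(a)=a$ for all $a$. Put
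  $E_k=d_k(D)\setminus\{\bot\}$. For $b\in E_k$ let $\chi_{k,b}$ be
  the indicator function of $\{a\mid b\sqsubseteq d_k(a)\}$. Then $D$
  is a data domain, the $\chi_{k,b}$ are dense in $\cL D$, and the
  $\delta_b$ with $b\in\bigcup_kE_k$ are dense in $\cV D$.
\end{lemma}
\begin{proof}
  Each $\chi_{k,b}$ is continuous, because $d_k$ is eventually
  constant on any chain. Define $r_k\in\cL D\lin\cL D$ by
  $r_k(h)=h\circ d_k$, with $h(\bot)=0$. The $r_k$ form a chain with
  lub $\Id$. We have
  \[
    r_k(h)=\sum_{b\in E_k}h(b)\,\mathbf 1_{\{d_k=b\}}\,,\qquad
    \chi_{k,b}=\sum_{c\in E_k,\ b\sqsubseteq c}\mathbf 1_{\{d_k=c\}}\,.
  \]
  The second system is triangular, so each $\mathbf 1_{\{d_k=b\}}$ is
  an integer combination of the $\chi_{k,c}$. Moving the negative
  terms to the left gives $r_k+s=s'$, where $s$ and $s'$ are finite
  sums of maps $\delta_b\rk\chi_{k,c}$. So the closure of these rank
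  one maps contains every $r_k$, and hence $\Id$. The two density
  claims follow by applying the linear maps $g\mapsto g(h)$ for
  $h\in\cL D$, and $g\mapsto\mu\circ g$ for $\mu\in\cV D$.
\end{proof}

The hypothesis holds for countable discrete sets, such as
$\Unit=\{*\}$ and $\Bool=\{\kw{tt},\kw{ff}\}$. It also holds for all
countably based bounded complete domains, which are retracts of Scott
domains~\cite{Gierz}. For these domains $\Ball\cV D$ is the
subprobabilistic powerdomain of~\cite{JP}, presented by its
integration functionals (see~\cite[Sec.~2]{GJT}). We do not need this
identification.

\paragraph{Integration.}
Equip a data domain $D$ with the $\sigma$-algebra generated by
$\cL D$. By monotone convergence a finite measure $\mu$ on $D$ defines
an element $h\mapsto\int h\,d\mu$ of $\cV D$, still written $\mu$.
Since $\cL D$ is reflexive, any test $t$ of $\cV D$ is evaluation at
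the function $a\mapsto t(\delta_a)$. Therefore
\begin{equation}\label{eq:integral}
  t(\mu)=\int t(\delta_a)\,\mu(da)\,.
\end{equation}
This is the preservation of integrals which is imposed as an axiom
in~\cite{EG}.

A \emph{continuous kernel} $\kappa:D_1,\dots,D_n\leadsto D$ maps each
$\vec a\in\prod_iD_i$ to a subprobability measure $\kappa(\vec a)$ on
$D$, in such a way that $\vec a\mapsto\int h\,d\kappa(\vec a)$ is
continuous for all $h\in\cL D$. By $n$ uses of~\eqref{eq:free} there
is a multilinear map $\sem\kappa:\prod_i\cV D_i\to\cV D$ of norm at
most $1$ such that
$\sem\kappa(\delta_{a_1},\dots,\delta_{a_n})=\kappa(\vec a)$.

\begin{example}\label{ex:reals}
  The \emph{interval domain} $\IR$ is the set of nonempty compact real
  intervals under reverse inclusion. Let $d_k([a,b])$ be the smallest
  interval $[p,q]$ with $p<a$, $b<q$ and
  $p,q\in2^{-k}\mathbb Z\cap[-k,k]$, or $\bot$ if there is none. These
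  maps satisfy the hypothesis of Lemma~\ref{lem:data}, and
  $\chi_{k,[p,q]}$ is the indicator function of
  $\{x\mid x\subseteq(p,q)\}$. The following are continuous kernels.
  \begin{itemize}
  \item Any continuous function $\mathbb R^n\to\mathbb R$, acting on
    intervals by direct image.
  \item The comparison $x<y$, which returns the correct Boolean when
    $x$ and $y$ are disjoint and has mass $0$ otherwise.
  \item Any Borel probability measure on $\mathbb R$, carried by the
    one-point intervals. We write $\kw{sample}$ for the uniform measure
    on $[0,1]$.
  \item The bounded score $\IR\leadsto\Unit$, which gives $[a,b]$ the
    mass $\max(0,\min(a,1))$.
  \end{itemize}
\end{example}

\section{The language and its interpretation}

A \emph{signature} consists of a set of data domains and a set of
continuous kernels between them, called \emph{primitives}. We assume
that it contains $\Unit$, $\Bool$ and the fair coin $\kw{coin}$ on
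$\Bool$. For each of its domains $D$ we assume given
\begin{itemize}
\item a set $E_D\subseteq D$ such that $\{\delta_b\mid b\in E_D\}$ is
  dense in $\cV D$;
\item a set $H_D\subseteq\Ball\cL D$ which is dense in $\cL D$, and
  for each $h\in H_D$ a primitive $\kw{obs}_h:D\leadsto\Unit$ which
  gives $a$ the mass $h(a)$.
\end{itemize}
Lemma~\ref{lem:data} provides such sets. For $\IR$ they are the dyadic
intervals and the tests $p<x<q$ with dyadic $p$ and $q$. These tests
are definable from comparison, so they add nothing to the usual
language of exact real arithmetic.

\subsection{Syntax and operational semantics}
We use Levy's call-by-push-value~\cite{Levy}. Value types $A$ and
computation types $B$ are the finite \emph{or infinite} trees
generated by
\[
  A::=D\mid UB\mid A\times A\mid A+A\,,\qquad B::=FA\mid A\to B\,.
\]
Infinite trees provide recursive types of any variance, for instance
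$A=\Unit+(\IR\times A)$ and $A=U(A\to FA)$. Values, computations and
stacks are the finite expressions
\begin{align*}
  V&::=x\mid\underline a\mid\kw{thunk}\,M\mid(V,V)\mid\kw{in}_iV
     \qquad(a\in D)\\
  M,N&::=\kw{ret}\,V\mid x\leftarrow M;N\mid\lambda x.M\mid M\,V
       \mid\kw{force}\,V\mid\kw{fix}\,x.M\mid\kappa(V_1,\dots,V_n)\\
   &\qquad\mid\kw{split}(V,x.y.M)\mid\kw{case}(V,x.M_1,x.M_2)
     \mid\kw{if}(V,M_{\kw{tt}},M_{\kw{ff}})\\
  K&::=\varepsilon\mid V\cdot K\mid(x.N)\cdot K
\end{align*}
with the usual typing rules, type annotations being left implicit. In
particular $\kw{fix}\,x.M:B$ if $M:B$ under $x:UB$, and
$\kappa(\vec V):FD$ if $V_i:D_i$. Stacks are closed. A stack for $B$
turns a computation $M:B$ into a computation $K[M]:F\Unit$, by
$\varepsilon[M]=M$, $(V\cdot K)[M]=K[M\,V]$ and
$((x.N)\cdot K)[M]=K[x\leftarrow M;N]$. We write $M;N$ when the bound
variable is unused, $\Omega$ for $\kw{fix}\,x.\kw{force}\,x$, and
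$M\oplus N$ for $b\leftarrow\kw{coin};\kw{if}(b,M,N)$.

A \emph{configuration} $\conf MK$ consists of a closed computation and
a stack for its type. The deterministic transitions are
\begin{align*}
  \conf{x\leftarrow M;N}K&\to\conf M{(x.N)\cdot K}&
  \conf{\kw{ret}\,V}{(x.N)\cdot K}&\to\conf{N[V/x]}K\\
  \conf{M\,V}K&\to\conf M{V\cdot K}&
  \conf{\lambda x.M}{V\cdot K}&\to\conf{M[V/x]}K
\end{align*}
together with the following ones, which leave the stack unchanged:
\begin{gather*}
  \kw{force}\,(\kw{thunk}\,M)\to M\qquad
  \kw{fix}\,x.M\to M[\kw{thunk}(\kw{fix}\,x.M)/x]\qquad
  \kw{if}(\underline b,M_{\kw{tt}},M_{\kw{ff}})\to M_b\\
  \kw{split}((V,W),x.y.M)\to M[V/x,W/y]\qquad
  \kw{case}(\kw{in}_iV,x.M_1,x.M_2)\to M_i[V/x]\,.
\end{gather*}
The probability of termination is $\Pr=\sup_n\Pr_n$. Here $\Pr_0=0$,
$\Pr_{n+1}\conf{\kw{ret}\,\underline*}\varepsilon=1$,
$\Pr_{n+1}(c)=\Pr_n(c')$ if $c\to c'$, and
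\[
  {\Pr}_{n+1}\conf{\kappa(\underline a_1,\dots,\underline a_m)}K
  =\int{\Pr}_n\conf{\kw{ret}\,\underline b}K\;\kappa(\vec a)(db)\,.
\]

\begin{lemma}\label{lem:Pr}
  The functions $\Pr_n$ are well defined and increase with $n$. They
  and $\Pr$ are continuous in the constants which occur in a
  configuration.
\end{lemma}

Two computations $\Gamma\vdash M,N:B$ are \emph{contextually
  equivalent} if
$\Pr\conf{C[M]}\varepsilon=\Pr\conf{C[N]}\varepsilon$ for every
context $C$ which makes them closed computations of type $F\Unit$.

\subsection{Interpretation}
Apply Lemma~\ref{lem:recursive} with $I$ the set of all types. We
obtain tame cones such that, up to isomorphisms which we leave
implicit,
\begin{gather*}
  \sem D=\cV D\qquad\sem{UB}=\oc\sem B\qquad
  \sem{A_1\times A_2}=\sem{A_1}\otimes\sem{A_2}\qquad
  \sem{A_1+A_2}=\sem{A_1}\oplus\sem{A_2}\\
  \sem{FA}=\sem A\qquad\sem{A\to B}=\sem A\lin\sem B\,.
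\end{gather*}
We identify $\sem{F\Unit}$ with $1$. Each type carries a chain of
endomorphisms $\pi_k$ with $\pi_0=0$ and lub $\Id$. We have
$\pi^D_{k+1}=\Id$ and $\pi^{FA}_{k+1}=\pi^A_k$, and at the other types
\begin{equation}\label{eq:pi}
  \pi_{k+1}x^{\oc}=(\pi_kx)^{\oc},\quad
  \pi_{k+1}(x\otimes y)=\pi_kx\otimes\pi_ky,\quad
  \pi_{k+1}\iota_ix=\iota_i\pi_kx,\quad
  \pi_{k+1}f=\pi_k\circ f\circ\pi_k\,.
\end{equation}
The sets $\Val_A\subseteq\Ball\sem A$ of \emph{semantic values} are
defined inductively. They contain all $\delta_a$ and all $x^{\oc}$,
and they are closed under $\otimes$, $\iota_1$ and $\iota_2$.

\begin{lemma}\label{lem:values}
  The set $\Val_A$ is dense in $\sem A$. For tame $Q$ there is a
  morphism $f\mapsto f^\dagger$ from $\sem A\ana Q$ to $\sem A\lin Q$
  such that $f^\dagger(v)=f(v)$ for all $v\in\Val_A$.
\end{lemma}
\begin{proof}
  We show that $\pi_k$ takes its values in $\cl{\Val_A}$, by induction
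  on $k$. At $D$ and at $UB$ the semantic values are dense by
  Theorem~\ref{th:universal}. At products and sums it suffices to
  consider the dense sets of all $x\otimes y$ and of all $\iota_ix$,
  and there~\eqref{eq:pi} and Lemma~\ref{lem:closure} apply. Taking
  the lub over $k$ gives density.

  Next we define morphisms $h_A:\sem A\to\oc\sem A$. Let $h_D$ and
  $h_{UB}$ be given by $\delta_a\mapsto\delta_a^{\oc}$ and
  $x^{\oc}\mapsto x^{\oc\oc}$, using~\eqref{eq:free}
  and~\eqref{eq:universal}. Let $m$ be the morphism
  $x^{\oc}\otimes y^{\oc}\mapsto(x\otimes y)^{\oc}$. The equations
  \[
    h_{A_1\times A_2}=m\circ(h_{A_1}\otimes h_{A_2})\,,\qquad
    h_{A_1+A_2}=[\oc\iota_1\circ h_{A_1},\,\oc\iota_2\circ h_{A_2}]
  \]
  form a continuous system, so they have a least solution. Induction
  on $v\in\Val_A$ gives $h_A(v)=v^{\oc}$. Put $f^\dagger=l\circ h_A$,
  where $l\in\oc\sem A\lin Q$ corresponds to $f$.
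\end{proof}

A term of type $T$ with free variables $x_1:A_1,\dots,x_n:A_n$ denotes
an analytic map of norm at most $1$ from
$\sem{A_1}\with\cdots\with\sem{A_n}$ to $\sem T$. Variables denote
projections, and
\begin{align*}
  \sem{\underline a}\gamma&=\delta_a&
  \sem{\lambda x.M}\gamma&=(z\mapsto\sem M(\gamma,z))^\dagger\\
  \sem{\kw{thunk}\,M}\gamma&=(\sem M\gamma)^{\oc}&
  \sem{M\,V}\gamma&=(\sem M\gamma)(\sem V\gamma)\\
  \sem{(V,W)}\gamma&=\sem V\gamma\otimes\sem W\gamma&
  \sem{x\leftarrow M;N}\gamma&=(\sem{\lambda x.N}\gamma)(\sem M\gamma)\\
  \sem{\kw{in}_iV}\gamma&=\iota_i(\sem V\gamma)&
  \sem{\kw{fix}\,x.M}\gamma&=Y(z\mapsto\sem M(\gamma,z^{\oc}))\\
  \sem{\kw{ret}\,V}\gamma&=\sem V\gamma&
  \sem{\kappa(\vec V)}\gamma&=\sem\kappa(\sem{V_1}\gamma,\dots,\sem{V_n}\gamma)\\
  \sem{\kw{force}\,V}\gamma&=\kw{der}(\sem V\gamma)\,.
\end{align*}
Each of $\kw{split}$, $\kw{case}$ and $\kw{if}$ applies a linear map
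to $\sem V\gamma$. Under~\eqref{eq:universal} and~\eqref{eq:free} this
map corresponds respectively to $\sem{\lambda x.\lambda y.M}\gamma$,
to $(\sem{\lambda x.M_i}\gamma)_{i=1,2}$ and to
$b\mapsto\sem{M_b}\gamma$. All these clauses define analytic maps, by
Lemma~\ref{lem:analytic}. Closed values denote semantic values. For
closed $V$, induction on $M$ gives
$\sem{M[V/x]}\gamma=\sem M(\gamma,\sem V)$.

For $x\in P$ and $t\in Q'$, let $x\cdot t$ be the test
$f\mapsto t(f(x))$ of $P\lin Q$. A stack for $B$ denotes a test of
$\sem B$:
\[
  \sem\varepsilon=\Id_1\,,\qquad
  \sem{V\cdot K}=\sem V\cdot\sem K\,,\qquad
  \sem{(x.N)\cdot K}=\sem K\circ\sem{\lambda x.N}\,.
\]
Thus $\sem{K[M]}\gamma=\sem K(\sem M\gamma)$.

\subsection{Adequacy}
By a \emph{relation} $\cR$ we mean a family of sets $\cR_B$ of pairs
$(z,M)$, where $z\in\Ball\sem B$ and $M:B$ is closed. It induces a
relation $\cR^{\mathsf v}$ between semantic values and closed values.
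This is the least relation which contains all
$(\delta_a,\underline a)$, contains $(z^{\oc},\kw{thunk}\,M)$ for
$(z,M)\in\cR$, and is closed under pairs and injections. Given two
relations $\cS$ and $\cR$, we relate tests to stacks inductively:
\begin{itemize}
\item $(t,K)\in\St(\cS,\cR)_{FA}$ if
  $t(v)\leq\Pr\conf{\kw{ret}\,V}K$ for all
  $(v,V)\in\cR^{\mathsf v}_A$;
\item $(v\cdot t,V\cdot K)\in\St(\cS,\cR)_{A\to B}$ if
  $(v,V)\in\cS^{\mathsf v}_A$ and $(t,K)\in\St(\cS,\cR)_B$.
\end{itemize}
Let $\Psi(\cS,\cR)_B$ be the set of all $(z,M)$ such that
$t(z)\leq\Pr\conf MK$ for every $(t,K)\in\St(\cS,\cR)_B$. For fixed
$M$ this condition holds at $z=0$ and is preserved by lubs of chains.

\begin{lemma}\label{lem:relation}
  There is a relation $\cR$ such that $\cR=\Psi(\cR,\cR)$.
\end{lemma}

\begin{theorem}[Adequacy]\label{th:adequacy}
  Every configuration satisfies $\Pr\conf MK=\sem K(\sem M)$.
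\end{theorem}
\begin{proof}
  The number $\sem K(\sem M)$ is invariant under deterministic
  transitions, by Lemma~\ref{lem:values} and substitution. It is $1$
  at $\conf{\kw{ret}\,\underline*}\varepsilon$, and it satisfies the
  equation for primitives by~\eqref{eq:integral}. By induction it is
  an upper bound of all the $\Pr_n\conf MK$.

  For the converse take $\cR$ from Lemma~\ref{lem:relation} and put
  $\St=\St(\cR,\cR)$. Let $\gamma$ be a tuple of semantic values and
  $\theta$ a substitution of closed values, related componentwise by
  $\cR^{\mathsf v}$. We prove
  $(\sem V\gamma,V\theta)\in\cR^{\mathsf v}$ and
  $(\sem M\gamma,M\theta)\in\cR$ by induction on terms. For values
  this is the definition of $\cR^{\mathsf v}$. For computations, fix
  $(t,K)\in\St$ and recall that $\Pr$ is invariant under deterministic
  transitions.
  \begin{itemize}
  \item The case $\kw{ret}\,V$ is the first clause of $\St$. The cases
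    $\lambda x.M$ and $M\,V$ follow from the second clause and the
    induction hypothesis.
  \item For $x\leftarrow M;N$, the hypothesis on $N$ shows that
    $(t\circ\sem{\lambda x.N}\gamma,(x.N\theta)\cdot K)\in\St$. Apply
    the hypothesis on $M$ to this pair.
  \item For $\kw{force}$, $\kw{split}$, $\kw{case}$ and $\kw{if}$, the
    hypothesis on $V$ shows that $\sem V\gamma$ and $V\theta$ are
    built by the same constructor from related components. Perform one
    transition and use these components.
  \item For $\kw{fix}\,x.M$, put $z_0=0$ and
    $z_{k+1}=\sem M(\gamma,z_k^{\oc})$. The hypothesis on $M$ gives
    $(z_k,\kw{fix}\,x.M\theta)\in\cR$ by induction on $k$. Take the
    lub.
  \item For $\kappa(\vec V)$, integrate the inequality
    $t(\delta_b)\leq\Pr\conf{\kw{ret}\,\underline b}K$ and
    use~\eqref{eq:integral}.
  \end{itemize}
  Since $(\Id_1,\varepsilon)\in\St$, we conclude that
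  $\sem K(\sem M)=\sem{K[M]}\leq\Pr\conf{K[M]}\varepsilon=\Pr\conf MK$.
\end{proof}

\section{Full abstraction}

A term or stack is \emph{elementary} if its only primitives are
$\kw{coin}$ and the $\kw{obs}_h$, its constants belong to the sets
$E_D$, and it uses $\kw{fix}$ only inside $\Omega$. For each type $T$,
let $Z_T\subseteq\sem T$ be the set of denotations of closed
elementary terms of type $T$. Let $W_B\subseteq\sem B'$ be the set of
denotations of elementary stacks for $B$, and put
$W_A=Z_{A\to F\Unit}\subseteq\sem A'$.

\begin{theorem}\label{th:dense}
  For every type $T$, the set $Z_T$ is dense in $\sem T$ and the set
  $W_T$ is dense in $\sem T'$.
\end{theorem}
\begin{proof}
  We prove by induction on $k$, for all types at once, that
  \[
    \pi_kx\in\cl{Z_T}\quad\text{for all }x\in\sem T\,,\qquad
    t\pi_k\in\cl{W_T}\quad\text{for all }t\in\sem T'\,.
  \]
  The theorem follows by taking lubs. The case $k=0$ is trivial. In
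  the step from $k$ to $k+1$ it suffices, by linearity, to let $x$ and
  $t$ range over dense sets. To identify the denotation of a closed
  abstraction it suffices to evaluate it on semantic values, by
  Lemma~\ref{lem:values}. Below $L,L_i,M,V,K,K_i$ are closed and
  elementary.

  \emph{Type $D$.} These are the assumptions on $E_D$ and $H_D$, since
  $(\cV D)'\cong\cL D$.

  \emph{Type $FA$.} We have $Z_A\subseteq Z_{FA}$ by $\kw{ret}$, and
  $W_A\subseteq W_{FA}$ because the stack $(x.L\,x)\cdot\varepsilon$
  denotes $\sem L$. Apply the induction hypothesis at $A$.

  \emph{Type $A_1\times A_2$.} Pure tensors are dense. By the
  induction hypothesis and Lemma~\ref{lem:closure},
  $\pi_kx\otimes\pi_ky$ is in the closure of the $z_1\otimes z_2$ with
  $z_i\in Z_{A_i}$, and these are denoted by pairs. The dual of
  $\sem{A_1}\otimes\sem{A_2}$ is $\sem{A_1}\lin\sem{A_2}'$. So by
  Lemma~\ref{lem:approx} the tests
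  $t_1\otimes t_2:x\otimes y\mapsto t_1(x)t_2(y)$ are dense in it. Now
  $(t_1\otimes t_2)\pi_{k+1}=t_1\pi_k\otimes t_2\pi_k$ is in the
  closure of the tests $\sem{L_1}\otimes\sem{L_2}$. These are denoted
  by $\lambda z.\kw{split}(z,x.y.(L_1\,x;L_2\,y))$.

  \emph{Type $A_1+A_2$.} The $\iota_ix$ are dense, and
  $\iota_i\pi_kx$ is in the closure of the $\sem{\kw{in}_iV}$. A test
  is a pair $(t_1,t_2)$, and
  $(t_1,t_2)\pi_{k+1}=(t_1\pi_k,0)+(0,t_2\pi_k)$. The first summand is
  in the closure of the tests $(\sem L,0)$, which are denoted by
  $\lambda z.\kw{case}(z,x.L\,x,x.\Omega)$. The second summand is
  treated in the same way.

  \emph{Type $A\to B$.} Rank one maps are dense by
  Lemma~\ref{lem:approx}. The element
  $\pi_{k+1}(t\rk y)=t\pi_k\rk\pi_ky$ is in the closure of the maps
  $\sem L\rk\sem M$, which are denoted by $\lambda x.(L\,x;M)$. The
  tests $x\cdot t$ separate the points of the reflexive cone
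  $\sem{A\to B}$, so they are dense in its dual. The test
  $(x\cdot t)\pi_{k+1}=\pi_kx\cdot t\pi_k$ is in the closure of the
  $\sem{V\cdot K}$.

  \emph{Type $UB$.} The $x^{\oc}$ are dense, and
  $\pi_{k+1}x^{\oc}=(\pi_kx)^{\oc}$ with
  $\pi_kx\in\cl{Z_B}\cap\Ball\sem B$. The set $Z_B$ contains $0$ and
  is closed under midpoints, thanks to $\Omega$ and $\oplus$. The
  tests of $\oc\sem B$ are the elements of $\sem B\ana1$. So
  Lemma~\ref{lem:continuation} says that $(\pi_kx)^{\oc}$ is in the
  closure of $\{z^{\oc}\mid z\in Z_B\}=Z_{UB}$. On the dual side
  monomials are dense, by Lemma~\ref{lem:approx}. A monomial is
  multilinear in its factors, so
  $(t_1\cdots t_n)\pi_{k+1}=(t_1\pi_k)\cdots(t_n\pi_k)$ is in the
  closure of the monomials $\sem{K_1}\cdots\sem{K_n}$. These are
  denoted by
  \[
    \lambda x.\big(K_1[\kw{force}\,x];\dots;K_n[\kw{force}\,x];
    \kw{ret}\,\underline*\big)\,.\qedhere
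  \]
\end{proof}

\begin{theorem}[Full abstraction]\label{th:FA}
  Over any signature, let $M$ and $N$ be computations of the same
  type, with free variables among $\vec x$. The following are
  equivalent.
  \begin{enumerate}
  \item $\sem{\lambda\vec x.M}=\sem{\lambda\vec x.N}$.
  \item $M$ and $N$ are contextually equivalent.
  \item $\Pr\conf{\lambda\vec x.M}K=\Pr\conf{\lambda\vec x.N}K$ for
    every elementary stack $K$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:values}, (1) says that $\sem M$ and $\sem N$ agree
  on all tuples of semantic values. Every semantic clause preserves
  this relation, since $f^\dagger$ depends only on the restriction of
  $f$ to semantic values. So (1) gives $\sem{C[M]}=\sem{C[N]}$ for all
  closing contexts, and (2) follows by Theorem~\ref{th:adequacy}. The
  contexts $K[\lambda\vec x.[\ ]]$ show that (2) implies (3). If (3)
  holds, then by Theorem~\ref{th:adequacy} no elementary stack
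  separates $\sem{\lambda\vec x.M}$ from $\sem{\lambda\vec x.N}$. A
  dense set of tests separates points, so Theorem~\ref{th:dense}
  gives~(1).
\end{proof}

By (3), adding further data domains or continuous primitives to a
signature never invalidates an equivalence. In particular continuous
sampling gives contexts no more discriminating power than a fair coin.

\paragraph{Scott continuity is not enough.}
In the semantics of Jones and Plotkin~\cite{JP}, $F$ is the
subprobabilistic powerdomain, $U$ is the identity, and $A\to B$
consists of all Scott-continuous maps. One may ask whether power
series are needed at all. Plotkin's parallel-or tester does not answer
this, because a randomized argument passes it with positive
probability~\cite{GLpor}. Combining recursion with continuous sampling
does answer it.

\begin{theorem}\label{th:scott}
  Assume that the signature contains $\IR$, $\kw{sample}$ and $<$.
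  There are two contextually equivalent closed terms of type
  $U(UF\Unit\to F\Unit)\to F\Unit$ whose Jones--Plotkin denotations
  differ.
\end{theorem}
\begin{proof}
  Let $f$ be a variable of type $U(UF\Unit\to F\Unit)$, and write
  $f[M]$ for $(\kw{force}\,f)(\kw{thunk}\,M)$. Put
  \begin{align*}
    \kw{flip}(t)&=u\leftarrow\kw{sample};\ b\leftarrow(u<t);\
                  \kw{if}(b,\kw{ret}\,\underline*,\Omega)\\
    X_t&=\kw{fix}\,x.\big(\kw{flip}(t);(\kw{force}\,f)\,x\big)\\
    M&=X_1;\ t\leftarrow\kw{sample};\ f[\kw{flip}(t);X_1]\\
    N&=(X_1;X_1)\oplus\big(t\leftarrow\kw{sample};\ f[X_t];\ f[X_t]\big)\,.
  \end{align*}
  In both semantics a value of $f$ is a map $\varphi:[0,1]\to[0,1]$.
  For a real $t\in[0,1]$, the term $\kw{flip}(t)$ denotes $t$, and
  $X_t$ denotes the least fixed point $x_t$ of $t\varphi$. So $M$ and
  $N$ denote respectively
  \[
    x_1\int_0^1\varphi(tx_1)\,dt=\int_0^{x_1}\varphi(x)\,dx
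    \qquad\text{and}\qquad
    \frac12x_1^2+\frac12\int_0^1\varphi(x_t)^2\,dt\,.
  \]

  In $\Tame$, $\varphi$ is a power series with non-negative
  coefficients, so it is convex and continuous in the ordinary sense.
  If $\varphi(0)=0$, both numbers are $0$. Otherwise put
  $\tau(x)=x/\varphi(x)$. Then $\tau<1$ on $[0,x_1)$ and
  $\tau(x_1)=1$. The numerator of
  $\tau'=(\varphi-x\varphi')/\varphi^2$ is non-increasing by
  convexity. If it were $\leq0$ at some $x<x_1$, we would get
  $\tau(x)\geq\tau(x_1)=1$. So $\tau$ is an increasing bijection
  $[0,x_1]\to[0,1]$, and its inverse is $t\mapsto x_t$. Substituting
  $t=\tau(x)$ and integrating by parts gives
  \[
    \int_0^1\varphi(x_t)^2\,dt=\int_0^{x_1}(\varphi-x\varphi')\,dx
    =2\int_0^{x_1}\varphi\,dx-x_1^2\,.
  \]
  The two numbers are equal, so $\lambda f.M$ and $\lambda f.N$ are
  contextually equivalent by Theorem~\ref{th:FA}.

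  Now let $\varphi$ be $\frac12$ on $[0,\frac14]$ and $1$ on
  $(\frac14,1]$. This map is Scott-continuous. We find $x_t=t/2$ for
  $t\leq\frac12$ and $x_t=t$ for $t>\frac12$. Then $M$ denotes
  $\frac78$ and $N$ denotes $\frac{13}{16}$.
\end{proof}

\section{Conclusion}

Classical duality, recursive types and full abstraction all extend
from PCSs to continuous probability over exact reals. The proofs use
only two properties of the cones involved, reflexivity and the
approximation property. For the signature consisting of $\Unit$,
$\Bool$ and coins, they give a proof of the Ehrhard--Tasson theorem,
in Levy's syntax, which does not mention webs.

Partial reals are essential to our argument. The functions
$x\mapsto(x-x<1)$ and $x\mapsto\kw{tt}$ agree on all one-point
intervals and differ on $[0,2]$, so the model distinguishes them. If
contexts are restricted to one-point intervals, equality in $\Tame$
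remains a sound criterion of equivalence, but Theorem~\ref{th:FA} no
longer gives its completeness. Unbounded scores lead outside the unit
ball, on which our fixed points are defined, and would need a further
idea. It would also be useful to characterize the data domains:
Lemma~\ref{lem:data} uses deterministic finite approximations, whereas
the approximation property allows randomized and even signed ones.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:analytic}}
We use the following summation principle. Let $(g_i)$ be a countable
family of multilinear maps on $P$, of arbitrary arities, such that the
finite sums $\sum_ig_i(x,\dots,x)$ are uniformly bounded on $\Ball P$.
Then the total sum is analytic, and its $n$th coefficient is the sum
of the symmetrizations of the $g_i$ of arity $n$. Indeed, the partial
sums form a chain in $P\ana Q$.

(1) Each map $x\mapsto f_n(x^n)$ is continuous, and countable sums
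commute with lubs of chains. A multilinear map $g$ is the diagonal of
$(z_1,\dots,z_n)\mapsto g(\kw{pr}_1z_1,\dots,\kw{pr}_nz_n)$, so it is
analytic.

(2) If $\|f\|\leq1$, continuity and multilinearity of the $g_m$ give
\[
  g(f(x))=\sum_m\ \sum_{n_1,\dots,n_m}
  g_m\big(f_{n_1}(x^{n_1}),\dots,f_{n_m}(x^{n_m})\big)\,.
\]
So $g\circ f$ is analytic by the summation principle. Its coefficients
are sums of symmetrizations of the maps $g_m(f_{n_1},\dots,f_{n_m})$,
so they depend continuously on $f$ and $g$. Pairing is computed
coefficientwise, so $\with$ is the product and $\top$ is terminal.

Let $f\in(P\with Q)\ana R$. Then
$f(x,y)=\sum_{m,n}f_{m,n}(x^m,y^n)$, where
\[
  f_{m,n}(\vec x,\vec y)=\tbinom{m+n}m\,
  f_{m+n}\big((x_1,0),\dots,(x_m,0),(0,y_1),\dots,(0,y_n)\big)\,.
\]
For fixed $y$ the map $f(-,y)$ is analytic, with $m$th coefficient
$\sum_nf_{m,n}(-,y^n)$. So for $\vec x\in(\Ball P)^m$ the map
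$F_m(\vec x):y\mapsto\sum_nf_{m,n}(\vec x,y^n)$ is bounded by
$c_m\|f\|$, and hence belongs to $Q\ana R$. Since the structure of
$Q\ana R$ is coefficientwise, $F_m$ is symmetric and $m$-linear. We
have $f(x,-)=\sum_mF_m(x^m)$, so the curried map is analytic.
Conversely, if $F\in P\ana(Q\ana R)$, then
$F(x)(y)=\sum_{m,n}F_m(x^m)_n(y^n)$ is analytic in $(x,y)$ by the
summation principle. Currying clearly preserves the norm.

(3) Taking the $n$th coefficient is a linear operation. So an element
of either side is the same as a family of multilinear maps
$g_n:P^n\times Q\to R$, symmetric in the first $n$ arguments, such
that $\sum_ng_n(x^n,y)$ is bounded on $\Ball P\times\Ball Q$. On both
sides the norm is the supremum of the norms of these sums, and the
order is the pointwise order on the $g_n$.

(4) Put $Y_0=0$ and $Y_{k+1}=\kw{ev}\circ\langle\Id,Y_k\rangle$. By
(2) this is a chain in $\Ball((P\ana P)\ana P)$, and its lub is $Y$.
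By (1), $Y(f)$ is the least fixed point of $f$. \qed

\subsection{Proof of Lemma~\ref{lem:recursive}}
Hom-sets of cones are cpos with least element $0$, composition is
continuous and strict, and $\top$ is a zero object. A morphism $p$ is
a \emph{projection} if there is a morphism $i$, its embedding, with
$pi=\Id$ and $ip\sqsubseteq\Id$. We use two standard facts about
categories enriched in this way~\cite{SP,Pitts}.
\begin{itemize}
\item If a sequence of projections $p_k:P_{k+1}\to P_k$ has a limit
  $(q_k:P\to P_k)_k$, then each $q_k$ is a projection. Its embedding
  $i_k$ is such that the $i_kq_k$ form a chain with lub $\Id_P$.
\item If all such sequences have limits, then every mixed variance
  functor $H$ which is continuous on morphisms has a solution
  $X\cong H(X,X)$ with the property stated in the lemma.
\end{itemize}
Limits in $\Tame^I$ are computed componentwise. So it suffices to
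construct the limits of sequences of projections in $\Tame$.

Let $P$ be the set of bounded sequences $(x_k)$ with
$p_k(x_{k+1})=x_k$, seen as functions on the disjoint union of the
$S_{P_k}$. It is a cone because the $p_k$ are linear. With the
coordinate maps $q_k$, it is the limit in the category of all cones.
The linear map $g\mapsto i_kgq_k$ preserves rank one maps. So the
closure of the rank one maps of $P$ contains each $i_kq_k$, and hence
$\Id_P$. By naturality of $\eta$, the map
$\xi\mapsto(\eta^{-1}(q_k''\xi))_k$ takes $P''$ to $P$ and is a linear
left inverse of $\eta$. So $P$ is tame by Lemma~\ref{lem:reflexive}.
\qed

\subsection{Proof of Lemma~\ref{lem:Pr}}
The \emph{shape} of a configuration is obtained by replacing each
occurrence of a constant with a separate parameter. We show by
induction on $n$ that, for each shape, $\Pr_n$ is a well defined
continuous function of the parameters with values in $[0,1]$. By
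typing, exactly one defining clause applies to each configuration.

A deterministic transition leads to a new shape, whose parameters are
copies of the old ones. The new shape depends only on the old one and,
in the case of $\kw{if}$, on a Boolean parameter, which is constant
along chains. So continuity is preserved. For a primitive, $\Pr_{n+1}$
has the form $\int g(b,\vec c)\,\kappa(\vec a)(db)$, where $\vec c$
lists the parameters of the stack and $g$ is continuous. The integrand
belongs to $\cL D$, so it is measurable. The integral is continuous in
$\vec a$ by the assumption on $\kappa$, and in $\vec c$ by monotone
convergence. Monotonicity in $n$ follows by induction, and $\Pr$ is
continuous as the lub of a chain of continuous functions. \qed

\subsection{Proof of Lemma~\ref{lem:relation}}
The operator $\Psi$ is antitone in its first argument and monotone in
its second. Apply the Knaster--Tarski theorem to
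$(\cS,\cR)\mapsto(\Psi(\cR,\cS),\Psi(\cS,\cR))$, with the order
reversed on the first component. We get relations such that
$\cS=\Psi(\cR,\cS)$ and $\cR=\Psi(\cS,\cR)$. These equations are
symmetric, so it suffices to prove $\cS\subseteq\cR$. Since $\cR$ is
closed under lubs of chains, it suffices to prove
\[
  (z,M)\in\cS\quad\Longrightarrow\quad(\pi_kz,M)\in\cR
\]
for all $k$. Assume that this holds for all indices smaller than $k$.

First, if $j\leq k$ and $(v,V)\in\cS^{\mathsf v}$, then $\pi_jv=0$ or
$(\pi_jv,V)\in\cR^{\mathsf v}$. This follows from~\eqref{eq:pi} by
induction on $j$. The assumption is used at thunks, with index $j-1$.

Second, if $j\leq k$ and $(t,K)\in\St(\cS,\cR)$, then $t\pi_j=0$ or
$(t\pi_j,K)\in\St(\cR,\cS)$. We argue by induction on $j$, the case
$j=0$ being trivial. At type $FA$, the first claim gives
$t(\pi_{j-1}v)\leq\Pr\conf{\kw{ret}\,V}K$ for all
$(v,V)\in\cS^{\mathsf v}$, as required. At type $A\to B$ we have
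$t=v\cdot u$, hence $t\pi_j=\pi_{j-1}v\cdot u\pi_{j-1}$. We apply the
first claim to $v$ and the induction hypothesis to $u$.

Now let $(z,M)\in\cS=\Psi(\cR,\cS)$. The second claim gives
$t(\pi_kz)\leq\Pr\conf MK$ for all $(t,K)\in\St(\cS,\cR)$. This says
that $(\pi_kz,M)\in\Psi(\cS,\cR)=\cR$. \qed

\end{document}
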